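\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Large data global existence for a three-dimensional quasilinear wave equation with radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the quasilinear wave equation
\begin{equation*}
  (1+u)u_{tt}=\Delta u,\qquad (t,x)\in(0,\infty)\times\R^3,
\end{equation*}
has a global smooth solution for radial initial data of arbitrary size, under
an explicit one-sided condition which keeps \(1+u\) positive. This condition
is optimal up to the value of one constant. For this equation, the result
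removes the smallness assumption from Lindblad's global existence theorem. The
proof combines the monotonicity of a weighted Riemann variable with a
comparison principle for its derivative, which remains valid when large waves
focus at the center.
\end{abstract}

\section{Introduction}

\subsection{Main theorem}

We study the Cauchy problem
\begin{equation}\label{eq:main}
  (1+u)u_{tt}=\Delta u,\qquad (t,x)\in(0,T)\times\R^3,
\end{equation}
\begin{equation}\label{eq:initial}
  u(0,x)=u_0(r),\qquad u_t(0,x)=u_1(r),\qquad r=|x|,
\end{equation}
for a real-valued function \(u\). The equation is hyperbolic where \(1+u>0\).
There it takes the form
\begin{equation}\label{eq:general}
  u_{tt}=c(u)^2\Delta u
\end{equation}
with \(c(u)=(1+u)^{-1/2}\). Our assumption on the data is that, for all
\(r\geq0\),
\begin{equation}\label{ass:data}
  1+u_0>0,\qquad
  \frac43(1+u_0)+r\bigl(u_0'+\sqrt{1+u_0}\,u_1\bigr)>0 .
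\end{equation}

\begin{theorem}\label{thm:main}
Let \(u_0,u_1\in C_0^\infty(\R^3)\) be radial and satisfy \eqref{ass:data}.
Then \eqref{eq:main}--\eqref{eq:initial} has a unique solution
\(u\in C^\infty([0,\infty)\times\R^3)\) with \(1+u>0\). Moreover, there are
constants \(\delta,C>0\), depending on the data, such that
\[
  \delta\leq 1+u(t,x)\leq C(1+t)^{8/3}.
\]
\end{theorem}

No norm of the data is required to be small. For instance, \eqref{ass:data}
holds in each of the following cases:
\begin{itemize}
\item \(u_0=0\) and \(ru_1>-4/3\), in particular for every \(u_1\geq0\);
\item \(u_1=0\), \(u_0>-1\), and \(\bigl(r^{4/3}(1+u_0)\bigr)'>0\) for \(r>0\);
\item \(u_0>-1\) is arbitrary and \(u_1\geq -c(u_0)u_0'\).
\end{itemize}
These data can carry incoming waves of any amplitude and any frequency.

\begin{remark}\label{rem:sharp}
The theorem becomes false if \(4/3\) in \eqref{ass:data} is replaced by any
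number \(a>2\). Take \(u_0=0\) and \(-1\leq u_1\leq0\), with \(u_1=-1\) for
\(r\leq2\) and \(u_1=0\) for \(r\geq a\). Then \(a+ru_1>0\). The function
\(-t\) solves \eqref{eq:main}, and its backward light cone with vertex
\((1,0)\) is \(\{r\leq2\sqrt{1-t}\}\). By finite speed of propagation, a global
smooth solution with \(1+u>0\) would equal \(-t\) in this cone. This gives the
contradiction \(1+u(1,0)=0\).
\end{remark}

We make no claim about nonradial data, other wave speeds, or the decay of the
solution. Apart from Remark \ref{rem:sharp}, we also leave open what happens
when \eqref{ass:data} fails.

\subsection{Known results}

Equation \eqref{eq:general} with \(c'(0)\neq0\) violates the null condition.
Nevertheless, Lindblad \cite{L92} proved that small radial data in \(\R^3\)
give global solutions. Alinhac \cite{A} removed the symmetry assumption, and
Lindblad \cite{L08} treated all equations
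\(g^{\mu\nu}(u)\partial_\mu\partial_\nu u=0\). Zhou and Lei \cite{ZL}
considered small radial data of low regularity. These equations are the basic
scalar examples of the weak null condition of Lindblad and Rodnianski
\cite{LR}. The asymptotic behavior of their small solutions is described by
Deng and Pusateri \cite{DP} and by Luk, Oh and Yu \cite{LOY}.

Much less is known for large data, a regime which is described in
\cite[Section 1.1]{LOY} as largely unexplored. The exception noted there is the
work of Speck \cite{Sp}. For \(c(u)^2=(1+u)^p\) with \(p=1,2\), he constructed
solutions which lose hyperbolicity in finite time. One obstacle to a global
theory is that \eqref{eq:general} is invariant under
\(u\mapsto u(\lambda t,\lambda x)\). The critical space is therefore
\(\dot H^{3/2}\), and the problem is energy supercritical. For supercritical
semilinear equations, large global solutions have been constructed from data
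of special form, such as outgoing or short pulse data \cite{BS,DWZ}. For the
radial Euler equations, invariant domains of gradient variables give large
smooth supersonic expanding waves \cite{CEHS}. In that setting the waves move
away from the center.

In one space dimension, Glassey, Hunter and Zheng \cite{GHZ} raised the
question of global regularity for \(u_{tt}=c(u)^2u_{xx}\) with large data.
Following the method of Zhang and Zheng \cite{ZZ}, Sugiyama \cite{S13} obtained
global solutions when both Riemann variables have the rarefactive sign. He
recently removed the sign condition for monotone speeds that are bounded,
uniformly positive and Lipschitz \cite{S26}.

Theorem \ref{thm:main} addresses the corresponding question in three
dimensions. To our knowledge, it is the first global existence theorem for a
nonlinear equation of the form \eqref{eq:general} in \(\R^3\) which allows
arbitrarily large waves to pass through the center.

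\subsection{Strategy of the proof and the choice of barriers}

We take from \cite{S26} the following two-step scheme. First, the Riemann
variables divided by \(\sqrt{c(u)}\) are monotone along characteristics, which
gives a one-sided bound. Second, this bound restricts the nonlinear terms
enough to permit a comparison argument at the first point of contact with a
barrier.

The first step has an exact counterpart for radial solutions in \(\R^3\). Put
\[
  G=(1+u)^{3/4},\qquad
  Z=\frac1c(\partial_t+c\partial_r)(rG),\qquad
  W=-\frac1c(\partial_t-c\partial_r)(rG).
\]
We shall see that \(Z\) is nondecreasing along incoming characteristics.
Assumption \eqref{ass:data} says that \(Z>0\) initially, so \(Z\) and \(G\)
stay positive.

The second step cannot be carried out as in \cite{S26}. Although \(W\) is
nonincreasing along outgoing characteristics, it equals \(Z\) at the center,
where no upper bound is known. In addition, the coefficients of the system
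grow like \(1/r\), and \(u_t(t,0)\) is determined by a derivative of \(Z\).

We therefore apply the comparison argument to the outgoing derivative of
\(Z\), in the dimensionless form
\(\xi=\frac{r}{cG}(\partial_t+c\partial_r)Z\). It satisfies a transport
equation \(\M\xi=\Sigma\) along incoming characteristics, where \(\Sigma\) is a
cubic polynomial in \(z=Z/G\) and \(\beta=1-W/G\). The starting point for the
barriers is the identity
\[
  \M(z\rho)=\rho\,(z-\beta)^2,\qquad \rho=Nr^{2/3}G^{-1/3},
\]
which holds for every constant \(N>0\). Since \(z>0\), the function \(z\rho\)
is a positive supersolution. We correct it to handle the line \(z=\beta\) and
the region where \(z\) is small. As long as \(\xi\) lies between the resulting
barriers, integration along outgoing characteristics confines
\((z,\beta,\rho)\) to an explicit set. On this set the barriers dominate
\(\Sigma\). This is an invariant region argument in the spirit of \cite{CCS},
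with the two characteristic families used in turn. None of the inequalities
involves \(N\) except through \(\rho\), so we may take \(N\) as large as the
data require.

\section{Preliminaries}

\subsection{Local well-posedness and blow-up criterion}

Fix \(\ell>0\) such that the data vanish for \(r\geq\ell\). We use the
classical local theory (see \cite{HKM} and \cite[Chapter VI]{H}) in the
following form.

\begin{proposition}\label{prop:local}
Let \(u_0,u_1\in C_0^\infty(\R^3)\) be radial, with \(1+u_0>0\). Then
\eqref{eq:main}--\eqref{eq:initial} has a unique maximal solution
\(u\in C^\infty([0,T^*)\times\R^3)\) with \(1+u>0\). It is radial and vanishes
for \(r\geq\ell+t\). If \(T^*<\infty\), then
\begin{equation}\label{eq:criterion}
  \sup_{0\leq t<T^*}\Bigl(\|u\|_{L^\infty}+\|(1+u)^{-1}\|_{L^\infty}
  +\|u_t\|_{L^\infty}+\|\nabla u\|_{L^\infty}\Bigr)=\infty .
\end{equation}
\end{proposition}

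We recall why second derivatives do not appear in \eqref{eq:criterion}. Each
term of the commutator \([\partial_x^\gamma,c(u)^2]\Delta u\) is the product of
a derivative of \(\nabla(c(u)^2)\) and a derivative of \(\nabla u\), of total
order \(|\gamma|\). Suppose that the supremum in \eqref{eq:criterion} is
finite. The Gagliardo--Nirenberg and Moser inequalities then bound the
\(L^2\)-norm of this commutator by \(C\|\nabla u\|_{H^{|\gamma|}}\). Hence all
higher energies stay bounded, and the solution continues past \(T^*\).

\subsection{Riemann variables}

From now on \(u=u(t,r)\) is the solution in Proposition \ref{prop:local}, and
\(c=c(u)\). For a real number \(a\), we write \(a_\pm=\max\{\pm a,0\}\). Set
\[
  D_\pm=\partial_t\pm c\,\partial_r,\qquad
  L_\pm=\frac rc\,D_\pm,\qquad R=D_+u,\qquad S=D_-u .
\]
The integral curves of \(D_+\) and \(D_-\) are the outgoing and incoming
characteristics. Traced backward from a point with \(r>0\), an incoming
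characteristic reaches \(t=0\), and an outgoing one reaches \(t=0\) or \(r=0\).
We call the point reached its starting point.

The equation \(u_{tt}=c^2(u_{rr}+2u_r/r)\) gives
\[
  D_-R=\frac{c'}{2c}S(R-S)+\frac cr(R-S),\qquad
  D_+S=\frac{c'}{2c}R(S-R)+\frac cr(R-S).
\]
With \(G=(1+u)^{3/4}\), we have \(c=G^{-2/3}\) and
\(c'/(2c^{3/2})=-1/(4G)\). Therefore
\begin{equation}\label{eq:weighted}
  D_-\Bigl(\frac{rR}{\sqrt c}\Bigr)=\frac{rS^2}{4G}-\sqrt c\,S,\qquad
  D_+\Bigl(\frac{rS}{\sqrt c}\Bigr)=\frac{rR^2}{4G}+\sqrt c\,R .
\end{equation}
We define
\[
  \alpha=\frac{L_+G}{G}=\frac{3rR}{4G\sqrt c},\qquad
  \beta=\frac{L_-G}{G}=\frac{3rS}{4G\sqrt c},
\]
\[
  z=1+\alpha,\qquad Z=Gz,\qquad \xi=\frac{L_+Z}{G}.
\]
The functions \(\alpha/r\), \(\beta/r\) and \(\xi/r\) are smooth up to
\(r=0\). By \eqref{eq:weighted} and the definitions,
\begin{gather}
  L_-Z=\tfrac13G\beta^2,\qquad L_+(rG)=rZ,\label{eq:Z}\\
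  L_+(G\alpha)=G(\xi-\alpha),\qquad
  L_+(G\beta)=G\bigl(\alpha+\tfrac13\alpha^2\bigr).\label{eq:out}
\end{gather}

Next we derive the equation for \(\xi\). Since
\(L_\pm=rG^{2/3}\partial_t\pm r\partial_r\), we have
\[
  [L_-,L_+]=-\Bigl(1+\frac{\alpha-\beta}{3}\Bigr)(L_++L_-).
\]
Applying this to \(Z\), we find
\[
  L_-(G\xi)=\tfrac13L_+(G\beta^2)
  -\Bigl(1+\frac{\alpha-\beta}{3}\Bigr)G\bigl(\xi+\tfrac13\beta^2\bigr).
\]
By \eqref{eq:out}, \(L_+\beta=\alpha+\frac13\alpha^2-\alpha\beta\). Hence
\begin{equation}\label{eq:xi}
  \M\xi=\Sigma,\qquad \M:=3L_-+(2+z+2\beta),
\end{equation}
where
\begin{equation}\label{eq:Sigma1}
  3\Sigma=\beta\bigl\{\beta^2-(4z-1)\beta+2\alpha(z+2)\bigr\}.
\end{equation}
With the abbreviations
\[
  d=z-\beta,\qquad s=\alpha+\beta,
\]
this can also be written as
\begin{equation}\label{eq:Sigma2}
  3\Sigma=(\beta-2z+1)d^2+(3z^2-4z+4)d-z(z^2-3z+4).
\end{equation}

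\section{Proof of the main theorem}

\subsection{Lower estimates for \(Z\) and \(G\)}

At \(t=0\), the function \(\frac43(1+u)^{1/4}Z\) is the second expression in
\eqref{ass:data}. Also \(G=Z=1\) for \(r\geq\ell\). Hence
\[
  m:=\inf_{r\geq0}\min\{G(0,r),Z(0,r)\}>0 .
\]
The first equation in \eqref{eq:Z} gives \(Z\geq m\) for \(t<T^*\). The second
then gives \(L_+\bigl(r(G-m)\bigr)\geq0\). Since \(r(G-m)\geq0\) at the
starting point of every outgoing characteristic, we conclude that
\begin{equation}\label{eq:lower}
  G\geq m,\qquad z>0\qquad\text{on }[0,T^*)\times[0,\infty).
\end{equation}

\subsection{The barriers}

For a constant \(N>0\), put
\[
  \rho=Nr^{2/3}G^{-1/3},\qquad H=G\rho=N(rG)^{2/3}.
\]
At \(t=0\), the functions \(\alpha,\beta,\xi\) are \(O(r)\) and vanish for
\(r\geq\ell\), while \(z\) has a positive lower bound. We can therefore fix
\(N\) so large that
\begin{equation}\label{eq:start}
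  |\alpha|+|\beta|\leq\frac{\rho}{10},\qquad
  |\xi|+\alpha^2<\frac{z\rho}{15}
\end{equation}
for \(t=0\) and all \(r>0\). For each \(T<T^*\), smoothness shows that
\eqref{eq:start} also holds on \([0,T]\times(0,r_T]\) for some \(r_T>0\). It is
trivially true for \(r\geq\ell+t\).

We define
\begin{align*}
  \Xi_+&=\tfrac1{15}z\rho
     +\min\bigl\{\tfrac35\rho,\tfrac34\bigr\}\min\bigl\{\sqrt z,1\bigr\},\\
  \Xi_-&=z\varrho+\tfrac13\alpha_-^2-\tfrac12(z-2)_+^2,
  \qquad \varrho=\min\bigl\{\rho,\tfrac23\rho+\tfrac14\bigr\}.
\end{align*}

\begin{proposition}\label{prop:comparison}
We have \(-\Xi_-<\xi<\Xi_+\) on \([0,T^*)\times(0,\infty)\).
\end{proposition}

Set \(E_\pm=\Xi_\pm\mp\xi\). Both functions are positive wherever
\eqref{eq:start} holds. Thus, if the proposition fails, there are
\(t_0\in(0,T^*)\) and \(r_0>0\) such that
\begin{equation}\label{eq:contact}
  E_\pm\geq0\ \text{ on }[0,t_0]\times(0,\infty),\qquad
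  \min\{E_+,E_-\}(t_0,r_0)=0 .
\end{equation}
We assume \eqref{eq:contact} in the next three subsections and show that
\begin{equation}\label{eq:goal}
  \M\Xi_+\geq\Sigma,\qquad \M\Xi_-\geq-\Sigma\qquad(0\leq t\leq t_0,\ r>0).
\end{equation}

Each barrier is the minimum of finitely many \(C^1\) functions of
\((z,\rho)\). Along an incoming characteristic it is locally Lipschitz, and
almost everywhere its derivative equals that of any branch attaining the
minimum. We understand \eqref{eq:goal} in this almost everywhere sense, so it
suffices to check it for such a branch.

From \eqref{eq:Z} and the definition of \(\rho\), we have
\[
  3L_-z=\beta^2-3z\beta,\qquad 3L_-\rho=-(2+\beta)\rho .
\]
The following formulas are direct consequences:
\begin{equation}\label{eq:table}
\begin{aligned}
  \M(1)&=2+z+2\beta, & \M(\rho)&=\rho(z+\beta),\\
  \M(z)&=d^2+z(2+\beta), & \M(z\rho)&=\rho d^2,\\
  \M(\sqrt z)&=\frac{\beta^2+z\beta+2z^2+4z}{2\sqrt z},\quad &
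  \M(\rho\sqrt z)&=\rho\,\frac{\beta^2-z\beta+2z^2}{2\sqrt z}.
\end{aligned}
\end{equation}
In the same way, with \(e=(z-2)_+\),
\begin{align}
  \M(\alpha^2)+3\Sigma&=s\bigl\{d^2-(2-z+z\beta)\bigr\},\label{eq:alpha2}\\
  \M(e^2)&=2e(d^2+zd-2z^2)+e^2(2+3z-2d).\label{eq:e2}
\end{align}

\subsection{Estimates along outgoing characteristics}

\begin{lemma}\label{lem:out}
Under \eqref{eq:contact}, the following hold on \([0,t_0]\times(0,\infty)\):
\[
\begin{aligned}
 &\textup{(a)}\quad \alpha\leq\tfrac25\rho, &\qquad
 &\textup{(b)}\quad \alpha\leq\tfrac12+\tfrac1{10}\rho,\\
 &\textup{(c)}\quad \beta+\tfrac25\alpha_-\leq\tfrac35\rho, &
 &\textup{(d)}\quad \beta\leq\tfrac23+\tfrac15\rho,\\
 &\textup{(e)}\quad -\beta+\alpha_-+\tfrac32\alpha_+\leq\tfrac32\rho, &
 &\textup{(f)}\quad \alpha_-\leq\tfrac3{20}(4-\alpha_-)\rho .
\end{aligned}
\]
\end{lemma}

\begin{proof}
All six inequalities follow from \eqref{eq:start}. They therefore hold at
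\(t=0\) and near \(r=0\), that is, at the beginning of every outgoing
characteristic. We use the fact that a Lipschitz function which is initially
nonpositive, and is nonincreasing wherever it is positive, remains
nonpositive. By \eqref{eq:Z} and \eqref{eq:contact},
\[
  L_+H=\tfrac23zH,\qquad
  \xi\geq-z\rho-\tfrac13\alpha_-^2,\qquad
  \xi\leq\tfrac1{15}z\rho+\min\bigl\{\tfrac35\rho,\tfrac34\bigr\}.
\]
We combine these with \eqref{eq:out}. Recall that \(\alpha>-1\) by
\eqref{eq:lower}.

(a) Where \(\alpha\geq\frac25\rho\), we have
\[
  L_+\bigl(G\alpha-\tfrac25H\bigr)
  =G\bigl(\xi-\alpha-\tfrac4{15}z\rho\bigr)\leq\tfrac15H(1-z)\leq0 .
\]

(b) Where \(\alpha\geq\frac12\), we have
\[
  L_+\bigl(G\alpha-\tfrac12G-\tfrac1{10}H\bigr)
  =G\bigl(\xi-\tfrac32\alpha-\tfrac1{15}z\rho\bigr)
  \leq G\bigl(\tfrac34-\tfrac32\alpha\bigr)\leq0 .
\]

(c) Where \(\alpha\geq0\), (a) gives
\(L_+(G\beta)\leq G\alpha z\leq\frac25zH\). Where \(\alpha\leq0\),
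\[
  L_+\bigl(G\beta-\tfrac25G\alpha\bigr)
  \leq\tfrac75G\bigl(\alpha+\tfrac13\alpha^2\bigr)+\tfrac25zH\leq\tfrac25zH .
\]
Hence \(G(\beta+\frac25\alpha_-)-\frac35H\) is nonincreasing.

(d) By (a),
\(L_+(G\beta-\frac23G)=\frac13G\alpha z\leq\frac2{15}zH=\frac15L_+H\).

(e) Where \(\alpha\leq0\), we have
\(L_+(-G\beta-G\alpha)=-G(\xi+\frac13\alpha^2)\leq zH\). Where
\(\alpha\geq0\), we have \(\xi\leq\frac23z\rho\), and so
\[
  L_+\bigl(-G\beta+\tfrac32G\alpha\bigr)
  =G\bigl(\tfrac32\xi-\tfrac52\alpha-\tfrac13\alpha^2\bigr)\leq zH .
\]
In both cases the right-hand side equals \(\frac32L_+H\).

(f) Put \(v=\alpha_-\in[0,1)\) and \(g(v)=20v/(3(4-v))\). The claim is
\(g(v)\leq\rho\). Where \(g(v)\geq\rho\), we have \(z=1-v\) and
\[
  L_+v=-\xi-zv\leq(1-v)\bigl(g(v)-v\bigr)+\tfrac13v^2
  =\frac{v(8-v-4v^2)}{3(4-v)} .
\]
Since \(g'/g=4/(v(4-v))\) and \(L_+\log\rho=(2+v)/3\), it follows that
\[
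  L_+\log\frac{g(v)}{\rho}
  \leq\frac{4(8-v-4v^2)-(2+v)(4-v)^2}{3(4-v)^2}
  =-\frac{4v+10v^2+v^3}{3(4-v)^2}\leq0 .\qedhere
\]
\end{proof}

Below, (a)--(f) refer to this lemma. When \(\beta\leq0\) we write
\(\eta=-\beta\), so that \(d=z+\eta\) and
\begin{equation}\label{eq:Sigma3}
  3\Sigma=-\eta^3-(4z-1)\eta^2+2(1-z)(2+z)\eta .
\end{equation}

\subsection{The upper barrier}

Here we prove \(\M\Xi_+\geq\Sigma\).

\medskip\noindent
\emph{Case 1: \(z\leq1\) and \(\rho\leq5/4\).} By \eqref{eq:table},
\[
  \M\Xi_+=\rho\Bigl\{\frac{d^2}{15}
  +\frac{3}{10\sqrt z}(\beta^2-z\beta+2z^2)\Bigr\}.
\]
Inequality (f) reads \(1-z\leq\frac3{20}(3+z)\rho\). In particular,
\(z\geq7/19>9/25\).

If \(\beta\geq0\), then \eqref{eq:Sigma1} and (c) give
\(\Sigma\leq\frac13\beta^3\leq\frac15\rho\beta^2\). This is at most
\(\M\Xi_+\), because \(\beta^2-z\beta+2z^2\geq\frac78\beta^2\).

If \(\beta\leq0\), we use \eqref{eq:Sigma3}, (f) and \(1/\rho\geq4/5\) to
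obtain \((\M\Xi_+-\Sigma)/\rho\geq a_2\eta^2-a_1\eta+a_0\), where
\begin{gather*}
  a_2=\frac{3}{10\sqrt z}+\frac{16}{15}z-\frac15,\qquad
  a_0=\frac{z^2}{15}+\frac35z^{3/2},\\
  a_1=\frac{(2+z)(3+z)}{10}-\frac{2}{15}z-\frac{3}{10}\sqrt z .
\end{gather*}
On \([9/25,1]\), the functions \(a_2\) and \(a_0/z\) are increasing, and their
values at \(9/25\) are \(0.684\) and \(0.384\). Hence \(4a_0a_2\geq z\). The
function \(a_1-\sqrt z\) is convex and is negative at both endpoints, since
\(a_1(9/25)<0.57\) and \(a_1(1)=23/30\). Thus \(a_1\leq2\sqrt{a_0a_2}\), and
the quadratic is nonnegative for \(\eta\geq0\).

\medskip\noindent
\emph{Case 2: \(z\leq1\) and \(\rho\geq5/4\).} With \(\tau=\sqrt z\), we have
\[
  \M\Xi_+=\frac{\rho d^2}{15}+\frac{3}{8\tau}(\beta^2+z\beta+2z^2+4z).
\]

If \(\beta\geq0\), then (d) gives
\[
  3\Sigma-\tfrac15\rho d^2\leq3\Sigma-\bigl(\beta-\tfrac23\bigr)d^2
  =\bigl(\tfrac53-2z\bigr)\beta^2+\bigl(z^2+\tfrac23z-4\bigr)\beta+\tfrac23z^2 .
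\]
The coefficient of \(\beta\) is negative, and
\(\tau(\frac53-2\tau^2)<1\). Hence the right-hand side is at most
\(\frac{9}{8\tau}(\beta^2+2z^2)\), as required.

If \(\beta\leq0\), then \(\rho d^2/15\geq\eta^2/12\). By \eqref{eq:Sigma3},
\(\M\Xi_+-\Sigma\geq a_2\eta^2-a_1\eta+a_0\) with
\[
  a_2=\frac{3}{8\tau}+\frac43\tau^2-\frac14,\qquad
  a_1=\frac43+\frac38\tau-\frac23\tau^2,\qquad
  a_0=\frac32\tau .
\]
The minimum of \(\tau a_2\) is \(1/3\), attained at \(\tau=1/4\). Thus
\(4a_0a_2\geq2\), whereas \(a_1\leq\frac43+\frac{27}{512}<\sqrt2\).

\medskip\noindent
\emph{Case 3: \(z\geq1\).} Now
\[
  \M\Xi_+=\frac{\rho d^2}{15}+
  \begin{cases}
    \frac35\rho(z+\beta), & \rho\leq5/4,\\[2pt]
    \frac34(2+z+2\beta), & \rho\geq5/4.
  \end{cases}
\]

If \(\beta\leq0\), then \(\Sigma\leq-\eta^2\). The last term above is at least
\(-\frac34(\eta-1)_+\) or \(\frac34(3-2\eta)\), respectively. Both of these are
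at least \(-\eta^2\).

If \(\beta>0\) and \(\rho\leq5/4\), then \(\beta\leq3/4\) by (c). By
\eqref{eq:Sigma1} and (a),
\[
  \Sigma\leq\tfrac23\alpha\beta(z+2)\leq2\alpha\beta z\leq\tfrac35\rho z .
\]

If \(\beta\geq z\), then \(d\leq0\). Hence \eqref{eq:Sigma2} and (d) give
\(3\Sigma\leq(\beta-1)d^2\leq\frac15\rho d^2\).

It remains to treat \(0<\beta<z\) with \(\rho\geq5/4\). We write
\[
  3\Sigma-\tfrac92\beta=\beta\,\Pi(\beta),\qquad
  \Pi(\beta)=\beta^2-(4z-1)\beta+2z^2+2z-\tfrac{17}2 .
\]
It suffices to prove \(\beta\Pi(\beta)\leq\frac15\rho d^2\), and we may assume
\(\Pi(\beta)>0\). The function \(\Pi\) is convex and decreasing on \([0,z]\),
and
\[
  \Pi(2z/3)=-\tfrac29(z-6)^2-\tfrac12<0 .
\]
Hence \(\beta<2z/3\), \(\Pi(0)>0\), and
\(\Pi(\beta)\leq\Pi(0)(2z-3\beta)/(2z)\). Since
\(\beta(2z-3\beta)=d^2-(z-2\beta)^2\), we obtain
\[
  \beta\Pi(\beta)\leq\Bigl(z+1-\frac{17}{4z}\Bigr)d^2
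  \leq(2z-3)d^2\leq\tfrac15\rho d^2 .
\]
Here we used \(z+17/(4z)\geq4\) and then (b).

\subsection{The lower barrier}

Here we prove that \(F:=3(\M\Xi_-+\Sigma)\) is nonnegative. Put \(\chi=0\) on
the branch \(\varrho=\rho\), which is attained for \(\rho\leq3/4\). Put
\(\chi=1\) on the other branch. By \eqref{eq:table},
\[
  3\M(z\varrho)=3\varrho d^2+\tfrac34\chi z(2+\beta).
\]
We shall twice use the following inequality, valid for \(\mu\geq0\):
\begin{equation}\label{eq:f}
  f(\mu):=11\mu^3+4\mu^2-\tfrac94\mu+\tfrac14
  =\bigl(11\mu+\tfrac{23}3\bigr)\bigl(\mu-\tfrac16\bigr)^2+\tfrac1{27}
  \geq\tfrac1{27}.
\end{equation}

We begin with \(z\leq1\) and write \(v=1-z\). By \eqref{eq:alpha2},
\[
  F=(3\varrho+s)d^2+\tfrac34\chi z(2+\beta)-s(2-z+z\beta).
\]

\medskip\noindent
\emph{Case 1: \(z\leq1\) and \(s\leq0\).} By (e),
\(3\varrho\geq2\rho+\frac34\chi\geq\frac43|s|+\frac34\chi\). Therefore
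\[
  F\geq\tfrac13|s|\bigl\{\beta^2+z\beta+z^2+3(2-z)\bigr\}
  +\tfrac34\chi\bigl\{\beta^2-z\beta+z^2+2z\bigr\}\geq0 .
\]

\medskip\noindent
\emph{Case 2: \(z\leq1\), \(s>0\) and \(\rho\leq3/4\).} We have
\(\beta=s+v>0\) and \(1-d=s+2v>0\). Hence \(2-z+z\beta\leq2-d\), and (c) gives
\[
  \tfrac32s+\tfrac72(1-d)=5\beta+2v\leq3\rho\leq\tfrac94 .
\]
In particular, \(s\leq\frac73d-\frac56\leq\frac{49}{30}d^2\). It follows that
\[
  F\geq\tfrac52sd^2+\tfrac72(1-d)d^2-s(2-d)
  \geq s\bigl(\tfrac52d^2-\tfrac87d+\tfrac17\bigr)\geq0,
\]
because the last quadratic has negative discriminant.

\medskip\noindent
\emph{Case 3: \(z\leq1\), \(s>0\) and \(\rho\geq3/4\).} Again \(\beta>0\). If
\(\beta\leq1\), then \(s\leq z\beta\) and \(2-z+z\beta\leq2\). Hence
\(F\geq\frac34z(2+\beta)-2z\beta\geq0\).

If \(\beta=1+\mu\) with \(\mu>0\), then \(s=z+\mu\) and \(|d|=\mu+v\). By (d),
\(3\varrho\geq4+10\mu\). Thus
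\begin{align*}
  F&\geq(4+z+11\mu)(\mu+v)^2+\tfrac14z-\bigl(2+z^2-\tfrac34z\bigr)\mu-z\mu^2\\
   &\geq f(\mu)+4v^2-\tfrac14v\geq\tfrac1{27}-\tfrac1{256}>0 .
\end{align*}

\medskip\noindent
\emph{Case 4: \(z\geq1\) and \(\rho\leq3/4\).} By (a) we have \(z<2\), so
\(F=3\rho d^2+3\Sigma\). If \(\beta\leq0\), then (e) gives
\[
  3\rho d^2\geq(2\eta+3\alpha)(z+\eta)^2
  \geq2\eta^3+4z\eta^2+6\alpha z\eta\geq-3\Sigma .
\]
If \(\beta>0\), then (c) gives \(5\beta\leq3\rho\) and \(\beta\leq9/20\). Hence
\(d\geq\frac{11}{20}z\) and
\[
  -3\Sigma\leq(4z-1)\beta^2\leq\tfrac{27}{20}z^2\beta
  \leq5\beta d^2\leq3\rho d^2 .
\]

\medskip
In the remaining cases \(z\geq1\) and \(\rho\geq3/4\). By \eqref{eq:Sigma2} and
\eqref{eq:e2}, we have \(F=a_2d^2+a_1d+a_0\), where
\begin{gather*}
  a_2=2\rho+\tfrac74+\beta-2z-3e,\qquad
  a_1=3z^2-\tfrac{19}4z+4-6e,\\
  a_0=\tfrac14z(-4z^2+15z-10)+\tfrac32e(z+2)^2 .
\end{gather*}

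\medskip\noindent
\emph{Case 5: \(1\leq z\leq2\) and \(\rho\geq3/4\).} Here \(e=0\) and
\(0\leq\alpha\leq1\), so
\[
  \tfrac94\leq a_1=\tfrac94+\tfrac54\alpha+3\alpha^2
  \leq\tfrac94+\tfrac{17}4\alpha,\qquad
  a_0=\tfrac14z(1+7\alpha-4\alpha^2)\geq\tfrac14+\alpha .
\]
Suppose that \(d\geq0\). Using (e) for \(\beta\leq0\) and (a) for
\(\beta\geq0\), we get \(a_2\geq\frac13\beta_--\frac14\). If \(a_2\geq0\), then
\(F\geq0\). Otherwise \(\beta_-<3/4\) and \(d<11/4\). Then
\(a_2d+a_1\geq-\frac{11}{16}+\frac94>0\), and again \(F\geq0\).

Suppose that \(d=-\mu<0\). Then \(\beta=z+\mu\), and (d) gives
\(a_2\geq4+9\alpha+11\mu\). Hence
\[
  F\geq f(\mu)+\alpha\bigl(9\mu^2-\tfrac{17}4\mu+1\bigr)>0 .
\]

\medskip\noindent
\emph{Case 6: \(z\geq2\).} By (b), \(\rho\geq10e+5\). In terms of \(e\), we
have
\begin{gather*}
  a_2=2\rho+\beta-\tfrac94-5e,\qquad
  a_1=3e^2+\tfrac54e+\tfrac{13}2,\\
  a_0=\tfrac12e^3+\tfrac{39}4e^2+\tfrac{49}2e+2 .
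\end{gather*}
By (e), \(\frac32\rho+\beta\geq\frac32(e+1)\). Thus
\(a_2\geq\frac32e+\frac74>0\), which settles the case \(d\geq0\). If \(d<0\),
then \(\beta>e+2\) and \(a_2\geq16e+9\). Comparing the coefficients of each
power of \(e\), we find
\[
  4a_0a_2\geq(64e+36)\bigl(\tfrac12e^3+9e^2+24e+2\bigr)
  \geq(3e^2+2e+7)^2\geq a_1^2 .
\]
Hence \(F\geq0\), and \eqref{eq:goal} is proved.

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
Assume \eqref{eq:contact}, and consider the incoming characteristic through
\((t_0,r_0)\) for \(0\leq t\leq t_0\). On this curve \(r\geq r_0\). By
\eqref{eq:xi} and \eqref{eq:goal}, we have almost everywhere on it
\[
  D_-E_\pm\geq-\frac{c}{3r}(2+z+2\beta)E_\pm ,
\]
and the coefficient is bounded. Since \(E_\pm>0\) at \(t=0\), Gronwall's
inequality gives \(E_\pm(t_0,r_0)>0\). This contradicts \eqref{eq:contact}.
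\end{proof}

The proof of Lemma \ref{lem:out} used only the inequalities \(E_\pm\geq0\).
Hence (a)--(f) hold for all \(t<T^*\), and they imply
\begin{equation}\label{eq:holder}
  |\alpha|\leq\tfrac35\rho,\qquad |\beta|\leq\tfrac32\rho,\qquad
  |\alpha-\beta|\leq\tfrac32\rho .
\end{equation}
Since \(2rG_r=G(\alpha-\beta)\), we obtain
\(|\partial_r(G^{1/3})|\leq\frac14Nr^{-1/3}\). We integrate this from
\(r=\ell+t\), where \(G=1\), and recall \eqref{eq:lower}. The result is
\begin{equation}\label{eq:amplitude}
  m^{4/3}\leq1+u\leq\Bigl(1+\tfrac38N(\ell+t)^{2/3}\Bigr)^4 .
\end{equation}

Suppose now that \(T^*<\infty\). In what follows, \(C\) may depend on \(T^*\)
and on the data, but not on \(t<T^*\). By \eqref{eq:amplitude}, \(G\) and \(c\)
are bounded above and below by positive constants. The functions
\(\alpha,\beta,\xi\) vanish for \(r\geq\ell+T^*\). Thus \eqref{eq:holder} and
\eqref{eq:Sigma1} give
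\[
  |\alpha|+|\beta|\leq Cr^{2/3},\qquad |\Sigma|\leq Cr^{4/3}.
\]
By \eqref{eq:xi}, the function \(\omega=\xi/r\) satisfies
\(3L_-\omega=-(\alpha+2\beta)\omega+\Sigma/r\). Therefore
\[
  |D_-\omega|\leq Cr^{-1/3}|\omega|+Cr^{-2/3}.
\]
Along an incoming characteristic \(dr/dt=-c\), so \(r^{-1/3}\) and
\(r^{-2/3}\) have uniformly bounded time integrals. Gronwall's inequality
yields \(|\xi|\leq Cr\).

By \eqref{eq:out}, we have \(|L_+(rG\alpha)|=|rG\xi|\leq Cr^2\). We integrate
along outgoing characteristics, using \(L_+(r^2)=2r^2\) and the bound
\(|\alpha|\leq Cr\) at \(t=0\). This gives \(|\alpha|\leq Cr\). Then
\eqref{eq:out} gives \(|L_+(G\beta)|\leq Cr\), and in the same way
\(|\beta|\leq Cr\). By the definitions of \(\alpha\) and \(\beta\), the Riemann
variables \(R\) and \(S\) are bounded. Hence so are
\[
  u_t=\frac{R+S}{2},\qquad u_r=\frac{R-S}{2c}.
\]
Together with \eqref{eq:amplitude}, this contradicts \eqref{eq:criterion}.
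Thus \(T^*=\infty\). Uniqueness follows from Proposition \ref{prop:local}, and
the bounds in Theorem \ref{thm:main} follow from \eqref{eq:amplitude}. \qed

\end{document}
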